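\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Cl}{\operatorname{Cl}}

\begin{document}

\title{Noether bounds for crepant models of quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E15, 14E16, 14E30, 13A50, 13A35}

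\begin{abstract}
Let $G\subseteq\SL(n)$ be finite. We show that the section ring of any
Weil divisor on any crepant partial resolution of $\CC^n/G$ is integral over
the subalgebra generated in degrees at most $|G|$, and is itself generated in
degrees below $(n+1)|G|$. The first bound is sharp. We also bound the degrees
of the generators of the Cox ring of a minimal model, so that this ring is
obtained from $G$ by linear algebra. The proofs rest on a vanishing
determinant in positive characteristic and do not use the minimal model program.
\end{abstract}
\maketitle

\section{Introduction}

For a finite group $G\subseteq\SL(n,\CC)$, Noether's theorem~\cite{No} says in
advance where the generators of the coordinate ring of $X_0=\CC^n/G$ are to be
found: in degrees at most~$|G|$. The varieties studied in the McKay
correspondence lie above $X_0$. They are its crepant resolutions and, since
these need not exist, its minimal models. They too are given by rings of
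semi-invariants, now subject to vanishing conditions imposed by the junior
elements of $G$. The purpose of this article is to prove bounds of Noether's
kind for these rings.

All minimal models of $X_0$ share one Cox ring, which is finitely generated by
the theorem of Birkar, Cascini, Hacon and McKernan~\cite{BCHM}. Donten-Bury and
Wi\'sniewski~\cite{DW} described it, for a symplectic group of order $32$, inside
a Laurent polynomial ring. Yamagishi~\cite{Ya} extended this description to all
$G$ and gave a procedure that keeps adding generators until a test succeeds;
see also~\cite{DG,Sc}. Donten-Bury and Keicher~\cite{DK} produce a candidate by a
toric ambient modification and verify it afterwards. Their method depends on a
suitable embedding of $X_0$, and they ask how to find one. These approaches
give no a priori bound on the generators. The effective results of birational
geometry closest to our question concern nef Cartier divisors~\cite{Ko} and the
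local index of $\QQ$-Cartier divisors~\cite[Cor.~1.4]{XZ}, \cite{HQZ}.

Our first result, Theorem~\ref{thm:section} with Corollary~\ref{cor:geometric},
concerns one divisor at a time. Let $X\to X_0$ be any crepant partial resolution
and $W$ any Weil divisor on $X$, not necessarily nef or $\QQ$-Cartier. Then
\[
\bigoplus_{k\ge 0}H^0(X,\OO(kW))
\]
\emph{is integral over the subalgebra generated in degrees $k\le|G|$, and it is
generated in degrees $k<(n+1)|G|$.} The first bound is attained. The second one
also holds for the algebra defining any flop between minimal models of $X_0$.

Our second result, Theorem~\ref{thm:cox}, concerns the whole Cox ring. If $G$
has $\rho$ junior conjugacy classes, then \emph{the Cox ring of a minimal model
is generated by the equations of the exceptional divisors and by
semi-invariants of degree less than}
\[
(n+\rho)\,\bigl(2n|G|\bigr)^{\rho+1}.
\]
For minimal models, this supplies an explicit embedding of the kind sought
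in~\cite{DK}. Unlike the first result, it is probably far from optimal, see
Remark~\ref{rem:open}.

After fixing the setting in Section~\ref{sec:setting}, we work in positive
characteristic in Section~\ref{sec:frobenius}. The main step is
Proposition~\ref{prop:det}: from a section we build a matrix whose rank is bounded
in terms of $|G|$, and its vanishing determinant is an integral equation for the
section. This is related to the counts of Frobenius summands by which
Carvajal-Rojas~\cite{CR} and Martin~\cite{Ma} bound torsion in local class groups.
The passage from integral dependence to generation is a tight closure
argument~\cite{HH} of the type used by Smith~\cite{Sm}. The bounds are derived and
carried over to $\CC$ in Section~\ref{sec:bounds}. Section~\ref{sec:examples}
contains the resulting algorithm and examples on sharpness.

\section{Crepant models and their Cox rings}
\label{sec:setting}

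\subsection{Junior valuations}
Let $\KK$ be either $\CC$ or an algebraically closed field of characteristic
$p>0$. Let $n\ge2$ and let $G\subseteq\SL(n,\KK)$ be a finite group whose order $N$ is
invertible in $\KK$. It acts on $A:=\KK[x_1,\dots,x_n]$. Fix a primitive $N$-th
root of unity $\zeta$ and put $\mathbf e(a):=\zeta^{Na}$ for $a\in\frac1N\ZZ$.

\begin{definition}
For $g\in G$, choose a basis $x_{g,1},\dots,x_{g,n}$ of the linear forms such that
$g\,x_{g,i}=\mathbf e(a_i)\,x_{g,i}$ with $0\le a_i<1$. Let $v_g$ be the monomial
valuation in these coordinates with $v_g(x_{g,i})=a_i$. The element $g$ is
\emph{junior} if $a_1+\dots+a_n=1$. We write $J$ for the set of junior elements
and $\rho$ for the number of conjugacy classes in $J$.
\end{definition}

The valuation $v_g$ does not depend on the chosen basis. For $0\neq f\in A$ and
$h\in G$, we have $0\le v_g(f)\le\deg f$ and $v_{hgh^{-1}}(hf)=v_g(f)$. If $f$ is a
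\emph{$\chi$-semi-invariant} for a character $\chi$, that is, $hf=\chi(h)f$ for all
$h\in G$, then $g$ acts by $\chi(g)$ on every monomial of $f$ in the $x_{g,i}$.
Therefore
\begin{equation}\label{eq:congruence}
\mathbf e(v_g(f))\ =\ \chi(g).
\end{equation}

\subsection{Section rings and the Cox ring}

\begin{construction}\label{con:rings}
Let $\Gamma$ be the abelian group of pairs $D=(\chi,m)$, where $\chi$ is a character
of $G$ and $m\colon J\to\frac1N\ZZ$ is constant on conjugacy classes with
$\mathbf e(m(g))=\chi(g)$. Put
\[
H(D)\ :=\ \{f\in A \text{ a $\chi$-semi-invariant};\ v_g(f)\ge m(g)\text{ for all }g\in J\}
\]
and let $H(D)_e$ be its homogeneous part of degree $e$. Define
\[
S(D):=\bigoplus_{k\ge0}H(kD)\,T^k\ \subseteq\ A[T],
\qquad
\RR:=\bigoplus_{D\in\Gamma}H(D)\,T^D\ \subseteq\ A[\Gamma].
\]
We write $t_i:=T^{(1,-\delta_i)}\in\RR$, where $\delta_i$ is the indicator function
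of the $i$-th junior class.
\end{construction}

Semi-invariants for distinct characters are linearly independent, so
$fT^{(\chi,m)}\mapsto fT^m$ embeds $\RR$ in a ring of Laurent polynomials over $A$ in
$\rho$ variables. Thus $S(D)$ and $\RR$ are domains. Their fields of fractions are
finitely generated over $\KK$, of transcendence degree at most $n+1$ and $n+\rho$,
respectively.

Let $\KK=\CC$. A \emph{crepant model} of $X_0=\CC^n/G$ is a normal variety $X$ with
a projective birational morphism to $X_0$ whose exceptional prime divisors all have
discrepancy zero. It is a \emph{minimal model} if it is $\QQ$-factorial and terminal.
The smooth minimal models are the projective crepant resolutions. We use two known
facts.
\begin{itemize}
\item The exceptional prime divisors over $X_0$ of discrepancy zero correspond to the
junior classes. The order of vanishing along the divisor $E_g$ is the restriction of
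$v_g$ to $\CC(X_0)$; see~\cite{IR} and~\cite[Thm.~3.1]{Ya}.
\item For a minimal model $X$, we have $\Cl(X)=\Gamma$ and the Cox ring of $X$ is
$\RR$. The $t_i$ are the equations of the exceptional divisors;
see~\cite[Sect.~4]{Ya}, which extends~\cite{DW}.
\end{itemize}

\begin{lemma}\label{lem:dictionary}
For every Weil divisor $W$ on a crepant model $X$, there is $D\in\Gamma$ such that
$\bigoplus_{k\ge0}H^0(X,\OO(kW))\cong S(D)$ as graded rings.
\end{lemma}

\begin{proof}
The map $\CC^n\to X_0$ is \'etale in codimension one. Push $W$ down to $X_0$ and pull
it back to $\CC^n$. The result is the divisor of a rational function $f_0$, which is a
$\chi$-semi-invariant for some $\chi$. If $E_g$ lies on $X$ and has coefficient $w_g$ in
$W$, put $m(g):=v_g(f_0)-w_g$. On the remaining junior classes, choose $m(g)\le 0$ with
$\mathbf e(m(g))=\chi(g)$. For $D:=(\chi,m)$, multiplication by $f_0^k$ identifies
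$H^0(X,\OO(kW))$ with $H(kD)$.
\end{proof}

\begin{remark}\label{rem:reduced}
Call a pair $(D,e)$ with $D=(\chi,m)$ \emph{reduced} if $-1\le m(g)\le e$ for all
$g\in J$. For each $e$, there are finitely many reduced pairs. Since $0\le v_g\le e$ on
nonzero forms of degree $e$, every nonzero space $H(D)_eT^D$ equals a monomial in the
$t_i$ times a space $H(D')_eT^{D'}$ with $(D',e)$ reduced. The $t_i$ themselves belong to
reduced pairs with $e=0$.
\end{remark}

\begin{notation}\label{not:S}
To treat both rings together, let $S$ stand for $S(D)$ or for $\RR$. It is graded by
$\Lambda\times\ZZ$, where $\Lambda=\ZZ$ or $\Lambda=\Gamma$, respectively, and the second
factor is the degree in $A$. The word \emph{bihomogeneous} refers to this grading. An
element $\lambda\in\Lambda$ determines an element $(\chi_\lambda,m_\lambda)$ of $\Gamma$,
namely $\lambda D$ or $\lambda$ itself, and $H(\lambda)$ denotes the corresponding space.

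For each $g\in J$, choose a coordinate $\ell_g$ among the $x_{g,i}$ with
$v_g(\ell_g)\ge1/n$. Put
\[
\ell\ :=\ \prod_{g\in J}\ell_g,\qquad\qquad M\ :=\ 2n\,(|J|+1)\ \le\ 2nN .
\]
Then $\deg\ell=|J|$ and $v_g(\ell)\ge 1/n$ for all $g\in J$.
\end{notation}

\section{Integral equations in positive characteristic}
\label{sec:frobenius}

Throughout this section, $\KK$ has characteristic $p$ and $q$ is a power of $p$.

\subsection{The Cartier operator}
Let $L$ be the field of fractions of $A$. Each $f\in L$ has a unique expansion
\begin{equation}\label{eq:expansion}
f\ =\ \sum_{\varepsilon\in\{0,\dots,q-1\}^n}f_\varepsilon^{\,q}\,x^\varepsilon,
\qquad f_\varepsilon\in L,
\end{equation}
and all $f_\varepsilon$ lie in $A$ if $f$ does. Put $\tau:=(q-1,\dots,q-1)$ and
$\Phi(f):=f_\tau$. The map $\Phi$ is additive and satisfies $\Phi(a^qf)=a\,\Phi(f)$. It
takes forms of degree $e$ to forms of degree $(e-n(q-1))/q$, or to zero.

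Every additive map $A\to A$ with the same linearity has the form $f\mapsto\Phi(uf)$ for a
unique $u\in A$. This holds in any system of linear coordinates, so the operators
belonging to two such systems differ by a unit $u$. Hence a linear change of coordinates
only multiplies $\Phi$ by a nonzero constant.

For a character $\chi$, let $\Pi_\chi:=\frac1N\sum_{h\in G}\chi(h)^{-1}h$ be the projection
of $L$ onto the $\chi$-semi-invariants.

\begin{lemma}\label{lem:rounding}
Let $(\chi,m)\in\Gamma$ and $f\in A$. If $v_g(f)\ge q\,m(g)$ for all $g\in J$, then
$\Pi_\chi\Phi(f)\in H(\chi,m)$.
\end{lemma}

\begin{proof}
Let $g\in J$ and expand $f$ as in~\eqref{eq:expansion}, using the coordinates $x_{g,i}$.
The summands have no monomial in common. As $g$ is junior, the last summand gives
$v_g(f)\le q\,v_g(\Phi(f))+q-1$. Hence $v_g(\Phi(f))>m(g)-1$. This holds for all $g\in J$,
and $m$ is constant on conjugacy classes. So the same inequalities hold for every
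$h\Phi(f)$ with $h\in G$, and therefore for $\Pi_\chi\Phi(f)$. If the latter is nonzero,
its value under $v_g$ lies in $m(g)+\ZZ$ by~\eqref{eq:congruence}, and thus is at least
$m(g)$.
\end{proof}

\subsection{A vanishing determinant}
The next statement cuts a section $r$ into the fractional powers $r^{j/q}$, turns these
into sections by means of $\Phi$, and shows that $r$ is integral over the sections
obtained.

\begin{proposition}\label{prop:det}
Let $\lambda\in\Lambda$ and $0\ne r\in H(\lambda)_d$. Let $0\ne c\in A$ be homogeneous and
let $K$ be a positive integer with
\begin{equation}\label{eq:size}
K\,(q-\deg c)\ >\ Nq .
\end{equation}
Given integers $0\le j_1\le\dots\le j_K\le q$ and $\lambda_1,\dots,\lambda_K\in\Lambda$, put
\[
(j_{ab},\lambda_{ab})\ :=\
\begin{cases}
(j_a-j_b,\ \lambda_a-\lambda_b)&\text{if }a\ge b,\\
(q+j_a-j_b,\ \lambda+\lambda_a-\lambda_b)&\text{if }a<b.
\end{cases}
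\]
Assume that
\begin{equation}\label{eq:valuation}
v_g\bigl(c\,r^{j_{ab}}\bigr)\ \ge\ q\,m_{\lambda_{ab}}(g)
\qquad\text{for all $g\in J$ and all $1\le a,b\le K$.}
\end{equation}
Then $rT^\lambda$ is integral over the subalgebra $R\subseteq A[\Lambda]$ generated by the
spaces
\[
H(\lambda_{ab})_e\,T^{\lambda_{ab}}\qquad\text{with}\qquad e\ <\ n+\frac{j_{ab}\,d}{q}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the matrix.}
Let $x^\gamma$ be the lexicographically largest monomial of $c$. Note that $\deg c<q$
by~\eqref{eq:size}. Let $\alpha,\beta$ run through the integer vectors with
$0\le\alpha,\beta\le\tau-\gamma$ componentwise. The number of such vectors is
\[
\sigma\ =\ \prod_{i=1}^n(q-\gamma_i)\ \ge\ q^{n-1}(q-\deg c),
\]
so $K\sigma>Nq^n$. Write $\chi_a:=\chi_{\lambda_a}$ and define two square matrices of size
$K\sigma$ over $L$ by
\[
P_{a\alpha,\,b\beta}\ :=\
\Phi\bigl(c\,x^{\alpha}r^{j_a}\cdot x^{\tau-\gamma-\beta}r^{-j_b}\bigr),
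\qquad
Q_{a\alpha,\,b\beta}\ :=\ \Pi_{\chi_a/\chi_b}\bigl(P_{a\alpha,\,b\beta}\bigr).
\]

\smallskip
\emph{Step 2: the rank.}
Expand $c\,x^\alpha r^{j_a}=\sum_\varepsilon f_{a\alpha,\varepsilon}^{\,q}\,x^\varepsilon$
as in~\eqref{eq:expansion}. Then
\[
P_{a\alpha,\,b\beta}\ =\ \sum_\varepsilon f_{a\alpha,\varepsilon}\cdot
\Phi\bigl(x^{\varepsilon}\,x^{\tau-\gamma-\beta}r^{-j_b}\bigr),
\]
so $P$ has rank at most $q^n$. The same holds for the matrix $hP$ obtained by applying
the field automorphism $h\in G$ to all entries. Since
\[
Q\ =\ \frac1N\sum_{h\in G}
\operatorname{diag}\bigl(\chi_a(h)^{-1}\bigr)\cdot hP\cdot
\operatorname{diag}\bigl(\chi_b(h)\bigr),
\]
the rank of $Q$ is at most $Nq^n<K\sigma$. Thus $\det Q=0$.

\smallskip
\emph{Step 3: the entries.}
Put
\[
y_{a\alpha,\,b\beta}\ :=\
\Pi_{\chi_{\lambda_{ab}}}\Phi\bigl(c\,x^{\alpha}x^{\tau-\gamma-\beta}\,r^{j_{ab}}\bigr).
\]
The argument of $\Phi$ is a polynomial, because $j_{ab}\ge0$. By~\eqref{eq:valuation} and
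Lemma~\ref{lem:rounding}, the element $y_{a\alpha,b\beta}$ lies in $H(\lambda_{ab})$. It is
zero or homogeneous of degree
\begin{equation}\label{eq:degree}
\frac{|\alpha|-|\beta|+j_{ab}\,d}{q}\ <\ n+\frac{j_{ab}\,d}{q}.
\end{equation}
Hence $y_{a\alpha,b\beta}T^{\lambda_{ab}}\in R$. For $a\ge b$, we have
$Q_{a\alpha,b\beta}=y_{a\alpha,b\beta}$. For $a<b$, the identities
$\Phi(r^{-q}f)=r^{-1}\Phi(f)$ and $\Pi_\chi(r^{-1}f)=r^{-1}\Pi_{\chi\chi_\lambda}(f)$ give
$Q_{a\alpha,b\beta}=r^{-1}y_{a\alpha,b\beta}$.

\smallskip
\emph{Step 4: the diagonal blocks.}
The block $U:=(y_{a\alpha,a\beta})_{\alpha,\beta}$ does not depend on $a$.
By~\eqref{eq:degree}, its determinant is homogeneous of degree zero, so it can be computed
from the constant terms of the entries. The constant term of $U_{\alpha\beta}$ is the $q$-th
root of the coefficient of $x^{\gamma+\beta-\alpha}$ in $c$. It is nonzero for
$\beta=\alpha$, and it is zero if $\beta$ is lexicographically larger than $\alpha$.
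Therefore $\det U\in\KK^*$.

\smallskip
\emph{Step 5: the equation.}
Let $z$ be a variable. Let $Q(z)$ be the matrix over $R[z]$ with entries
$y_{a\alpha,b\beta}T^{\lambda_{ab}}$ for $a\ge b$ and
$z\,y_{a\alpha,b\beta}T^{\lambda_{ab}}$ for $a<b$. Write
\[
\det Q(z)\ =\ b_0+b_1z+\dots+b_sz^s,\qquad b_i\in R.
\]
As $Q(0)$ is block triangular, $b_0=(\det U)^K\in\KK^*$. Now substitute
$z=(rT^\lambda)^{-1}\in L[\Lambda]$. By Step~3, the entries become
$T^{\lambda_a}Q_{a\alpha,b\beta}T^{-\lambda_b}$, so the determinant becomes $\det Q=0$.
Multiplication by $(rT^\lambda)^s$ yields
\[
b_0\,(rT^\lambda)^s+b_1\,(rT^\lambda)^{s-1}+\dots+b_s\ =\ 0. \qedhere
\]
\end{proof}

\subsection{From integral dependence to generation}
We first construct Frobenius splittings of $S$. For the general principle that varieties
of Fano type have many splittings, see~\cite{SS}.

\begin{lemma}\label{lem:splitting}
Let $0\ne s\in S$ be bihomogeneous. For some $q$, there is an additive map
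$\psi\colon S\to S$ with $\psi(s)=1$ and $\psi(a^qb)=a\,\psi(b)$ for all $a,b\in S$.
\end{lemma}

\begin{proof}
Write $s=f_0T^{\lambda_0}$. Choose a power $u_0$ of $\ell$ with
$v_g(u_0)\ge-m_{\lambda_0}(g)$ for all $g\in J$. Take $q>\deg(u_0f_0)$, and in the case
$S=S(D)$ also $q>\lambda_0$. If the monomial $x^\gamma$ occurs in $u_0f_0$, then
$\Phi(x^{\tau-\gamma}u_0f_0)$ is a nonzero constant. So a scalar multiple $u$ of
$x^{\tau-\gamma}u_0$ satisfies $\Phi(uf_0)=1$.

The torsion of $\Lambda$ is killed by $N$, so multiplication by $q$ is injective on
$\Lambda$. For $fT^\lambda\in S$, put
\[
\psi(fT^\lambda)\ :=\
\begin{cases}
\Pi_{\chi_\nu}\Phi(uf)\;T^{\nu}&\text{if }\lambda=\lambda_0+q\nu\text{ with }\nu\in\Lambda,\\
0&\text{otherwise.}
\end{cases}
\]
In the first case, $v_g(uf)\ge q\,m_\nu(g)$, so the value lies in $H(\nu)T^\nu$ by
Lemma~\ref{lem:rounding}. If $S=S(D)$, then $q>\lambda_0$ ensures $\nu\ge0$. Thus $\psi$
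extends additively to a map $S\to S$, and $\psi(s)=1$. The last identity is immediate for
$\Lambda$-homogeneous $a,b$ and follows in general by additivity.
\end{proof}

\begin{lemma}\label{lem:generation}
Assume that $S$ is integral over the subalgebra generated by a finite set $F$ of nonzero
bihomogeneous elements. Then $S$ is a finite $\KK[F]$-module.

Moreover, let $\delta$ be the grading of $S$ by the degree in $A$ or, if $S=S(D)$, possibly
the grading by the power of $T$. Let $B\ge1$ and $\nu\ge\dim S$ be integers with
$\delta(y)\le B$ for all $y\in F$. Then every bihomogeneous $f\in S$ with
$\delta(f)\ge\nu B$ lies in the ideal generated by the elements $y\in F$ with $\delta(y)>0$.
\end{lemma}

\begin{proof}
The field of fractions of $S$ is finitely generated, hence finite over that of $\KK[F]$.
The first claim now follows from finiteness of the integral closure.

Let $y_1,\dots,y_s$ be the elements of $F$ of positive degree $d_i:=\delta(y_i)$, and let
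$S_0\subseteq S$ be the part with $\delta=0$. We may assume $s\ge1$, as otherwise $S=S_0$.
The algebra $S[z_1,\dots,z_s]/\langle z_i^{d_i}-y_i\rangle$ is finite and free over $S$, and
it is graded by $\delta(z_i)=1$. Dividing by a minimal prime gives a graded domain
$S'\supseteq S$, finite over $S$. The elements $w_i:=z_i^B$ have degree $B$ and lie in
$y_iS'$, and $S'$ is finite over $S_0[w_1,\dots,w_s]$.

The variety $\operatorname{Proj}S_0[w_1,\dots,w_s]$ has dimension less than $\nu$. So $\nu$
general $\KK$-linear combinations $\theta_1,\dots,\theta_\nu$ of the $w_i$ have no common zero
on it. Hence $S'$ is a finite module over $S_0[\theta_1,\dots,\theta_\nu]$, with homogeneous
generators of degree at most $e_0$, say.

For any $q$, the element $y_1^{e_0}f^q$ has degree at least $e_0+\nu Bq$. It is therefore an
$S'$-linear combination of monomials in the $\theta_j$ with at least $\nu q$ factors. Each such
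monomial is divisible by some $\theta_j^q$, so
$y_1^{e_0}f^q\in\langle y_1^q,\dots,y_s^q\rangle S'$. There is an $S$-linear map
$\varphi\colon S'\to S$ with $\varphi(1)\ne0$. Applying it gives an element $s_0\ne0$ of $S$,
independent of $q$, with
\[
s_0\,f^q\ \in\ \langle y_1^q,\dots,y_s^q\rangle\,S\qquad\text{for all }q .
\]
Since $f$ and the $y_i$ are bihomogeneous, we may replace $s_0$ by one of its nonzero
bihomogeneous components. The map $\psi$ of Lemma~\ref{lem:splitting} for $s_0$ then gives
$f=\psi(s_0f^q)\in\langle y_1,\dots,y_s\rangle$.
\end{proof}

\section{Degree bounds}
\label{sec:bounds}

\subsection{Reduction to positive characteristic}
Let $G\subseteq\SL(n,\CC)$. Choose a finitely generated subring $O\subseteq\CC$ containing
$1/N$, $\zeta$, the entries of the elements of $G$, and the entries of the base changes between
the $x_i$ and the $x_{g,i}$ in both directions. Let $\KK$ be the algebraic closure of the residue
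field of a maximal ideal of $O$. Then $\zeta$ remains a primitive $N$-th root of unity in $\KK$.
So $G$ embeds in $\SL(n,\KK)$, with the same $J$ and $\Gamma$. We write $S_\KK$ and $H_\KK$ for
the objects of Construction~\ref{con:rings} over $\KK$.

\begin{lemma}\label{lem:lifting}
Let $I'\subseteq I\subseteq\Lambda\times\ZZ$ be finite sets. Assume that, for every $\KK$ as
above, $S_\KK$ is generated by its pieces with bidegree in $I$, and is finite over the subalgebra
generated by its pieces with bidegree in $I'$. Then the same holds for $S$ over~$\CC$.
\end{lemma}

\begin{proof}
Each $H(\lambda)_e$ is the kernel of a matrix over $O$, and $H_\KK(\lambda)_e$ is the kernel of
its reduction. Thus $\dim H_\KK(\lambda)_e\ge\dim H(\lambda)_e$ for all $(\lambda,e)$. After
inverting an element of $O$, the finitely many pieces indexed by $I$ have bases defined over $O$
that reduce to bases over every $\KK$. Let $F$ be the union of these bases, and $F'\subseteq F$
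the part belonging to $I'$.

Fix one $\KK$. By assumption, there is a finite set $F''$ of monomials in $F$ such that the
products of an element of $F''$ with a monomial in $F'$ span $S_\KK$ after reduction. In any
bidegree, the rank of these products over $\CC$ is at least their rank over $\KK$. The latter is
$\dim H_\KK(\lambda)_e\ge\dim H(\lambda)_e$. So the same products span $S$, which proves both
claims.
\end{proof}

\subsection{Section rings}
In characteristic $p$, we will twice apply Proposition~\ref{prop:det} with the polynomial
$c_q:=\ell^{\lceil nq/M\rceil}$. By Notation~\ref{not:S}, for all large $q$ it satisfies
\begin{equation}\label{eq:cq}
\deg c_q\ <\ \frac q2,\qquad\qquad v_g(c_q)\ \ge\ \frac qM\quad\text{for all }g\in J .
\end{equation}
In particular, \eqref{eq:size} holds for $c=c_q$ and $K=2N$.

\begin{theorem}\label{thm:section}
Let $D=(\chi,m)\in\Gamma$. Let $\mu\ge1$ be an integer with $m(g)\le\mu$ for all $g\in J$, and put
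$C:=2nN^2M\mu\le4n^2N^3\mu$.
\begin{enumerate}
\item $S(D)$ is a finite module over the subalgebra generated by the spaces $H(kD)_eT^k$ with
$k\le N$ and $e\le C$.
\item $S(D)$ is generated by the spaces $H(kD)_eT^k$ with $k<(n+1)N$ and $e<(n+1)C$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:lifting}, we may assume that $\KK$ has characteristic $p$. Consider
$0\ne r\in H(kD)_d$.

\smallskip
\emph{Case $k>N$.}
We apply Proposition~\ref{prop:det} with
\[
K=k,\qquad c=r,\qquad j_a=\lfloor aq/k\rfloor,\qquad\lambda_a=a .
\]
Since $k>N$, condition~\eqref{eq:size} holds for large $q$. We have $0\le\lambda_{ab}<k$ and
$j_{ab}+1>\lambda_{ab}\,q/k$. Using $v_g(r)\ge0$ and $v_g(r)\ge k\,m(g)$, we get
\[
v_g\bigl(r^{1+j_{ab}}\bigr)\ \ge\ \frac{\lambda_{ab}\,q}{k}\,v_g(r)\ \ge\ q\,\lambda_{ab}\,m(g),
\]
which is~\eqref{eq:valuation}. Hence $rT^k$ is integral over the subalgebra generated by the
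spaces $H(k'D)T^{k'}$ with $k'<k$.

\smallskip
\emph{Case $k\le N$ and $d>C$.}
Put $h:=\lfloor q/(2N^2M\mu)\rfloor$. For large $q$, we have $hd/q>n$. We apply
Proposition~\ref{prop:det} with
\[
K=2N,\qquad c=c_q,\qquad j_a=ah,\qquad\lambda_a=0 .
\]
For $a\ge b$, condition~\eqref{eq:valuation} is trivial. For $a<b$, we have $\lambda_{ab}=k$ and
$q-2Nh\le j_{ab}\le q$, so~\eqref{eq:cq} gives
\[
v_g\bigl(c_q\,r^{j_{ab}}\bigr)\ \ge\ \frac qM+q\,k\,m(g)-2Nh\cdot N\mu\ \ge\ q\,k\,m(g).
\]
All $j_{ab}$ are at most $q-h$, so $n+j_{ab}d/q<d$. Hence $rT^k$ is integral over the subalgebra
generated by the spaces $H(0)_e$ and $H(kD)_eT^k$ with $e<d$.

\smallskip
By induction on $k$ and on $d$, the two cases show that $S(D)$ is integral over the subalgebra
in~(1). Lemma~\ref{lem:generation} gives~(1). Now apply the second part of that lemma with
$\nu=n+1$, once to the grading by $k$ with $B=N$ and once to the grading by $e$ with $B=C$. It shows
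that a bihomogeneous element violating either inequality in~(2) is a sum of products of two
elements of nonzero bidegree. Induction on $k+e$ proves~(2).
\end{proof}

\begin{corollary}\label{cor:geometric}
Let $G\subseteq\SL(n,\CC)$ be finite and let $W$ be a Weil divisor on a crepant model $X$ of
$\CC^n/G$.
\begin{enumerate}
\item The ring $\bigoplus_{k\ge0}H^0(X,\OO(kW))$ is integral over the subalgebra generated in
degrees $k\le|G|$, and it is generated in degrees $k<(n+1)|G|$.
\item The $\OO_X$-algebra $\bigoplus_{k\ge0}\OO_X(kW)$ is generated in degrees $k<(n+1)|G|$.
\item If a point $z\in X$ lies on all members of $|kW|$ for $1\le k\le|G|$, then it does so for
all $k\ge1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part~(1) follows from Theorem~\ref{thm:section} and Lemma~\ref{lem:dictionary}.

For~(2), fix $k\ge1$ and choose a Cartier divisor $W'$ such that $\OO_X(k(W+W'))$ is globally
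generated. By~(1) for $W+W'$, its global sections are sums of products of sections of degrees below
$(n+1)|G|$. Locally, $W'$ is trivial, which gives the claim in degree $k$.

For~(3), the sections whose divisors contain $z$ span a homogeneous prime ideal of the section ring.
If it contains the degrees $1,\dots,|G|$, then it contains all positive degrees by~(1).
\end{proof}

The base of a flop between two minimal models of $X_0$ is a crepant model. So part~(2) bounds the
algebra defining any such flop.

\subsection{Cox rings}

\begin{theorem}\label{thm:cox}
Put $B:=2nN\,M^{\rho}\le(2nN)^{\rho+1}$.
\begin{enumerate}
\item $\RR$ is a finite module over the subalgebra generated by the spaces $H(D)_eT^D$ with $(D,e)$
reduced and $e\le B$.
\item $\RR$ is generated by the spaces $H(D)_eT^D$ with $(D,e)$ reduced and $e<(n+\rho)B$.
\end{enumerate}
For $\KK=\CC$, these statements hold in particular for the Cox ring of every minimal model, and so
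of every projective crepant resolution, of $\CC^n/G$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:lifting} and Remark~\ref{rem:reduced}, we may assume that $\KK$ has characteristic
$p$. Let $D=(\chi,m)$ and $0\neq r\in H(D)_d$ with $d>B$. Put $s:=2NM^\rho$ and
$h:=\lfloor q/s\rfloor$. As $d>ns$, we have $hd/q>n$ for large $q$.

To each of the $s$ numbers $j=0,h,\dots,(s-1)h$, assign the vector in $[0,1)^\rho$ formed by the
fractional parts of $j\,m(g)/q$, with one $g$ from each junior class. Divide $[0,1)^\rho$ into
$M^\rho$ half-open cubes with side $1/M$. One cube receives $2N$ of the numbers, say
$j_1<\dots<j_{2N}$. We apply Proposition~\ref{prop:det} to these, with
\[
K=2N,\qquad c=c_q,\qquad
\lambda_a\ :=\ \bigl(1,\ g\mapsto\lfloor j_a\,m(g)/q\rfloor\bigr)\ \in\ \Gamma .
\]
By the choice of the $j_a$, we have
$m_{\lambda_a}(g)-m_{\lambda_b}(g)<(j_a-j_b)\,m(g)/q+1/M$ for all $a,b$. Together
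with~\eqref{eq:cq}, this gives
\[
q\,m_{\lambda_{ab}}(g)\ <\ j_{ab}\,m(g)+\frac qM\ \le\ v_g\bigl(c_q\,r^{j_{ab}}\bigr),
\]
both for $a\ge b$ and for $a<b$. So~\eqref{eq:valuation} holds. All $j_{ab}$ are at most $q-h$, and
therefore $n+j_{ab}d/q<d$. Hence $rT^D$ is integral over the subalgebra generated by the spaces
$H(D')_eT^{D'}$ with $e<d$.

By induction on $d$ and Remark~\ref{rem:reduced}, the ring $\RR$ is integral over the finitely
generated subalgebra in~(1). Lemma~\ref{lem:generation} gives~(1). With $\nu=n+\rho$, it also shows
that every bihomogeneous element of degree $e\ge(n+\rho)B$ is a sum of products of elements of
smaller degree. This proves~(2).
\end{proof}

\section{An algorithm and two examples}
\label{sec:examples}

Theorem~\ref{thm:cox} allows one to list generators of the Cox ring without a test for completeness.

\begin{algorithm}[Cox ring of a minimal model]\label{algo:cox}
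\emph{Input:} a finite group $G\subseteq\SL(n)$, defined over a number field.
\begin{itemize}
\item Determine the junior elements, an eigenbasis for each, and the characters of $G$.
\item For every reduced pair $(D,e)$ with $1\le e<2nN(n+\rho)M^\rho$, compute a basis of $H(D)_e$ by
solving the linear equations that define it.
\item Collect the elements $fT^D$ obtained in this way in a set $F$.
\end{itemize}
\emph{Output:} the set $F\cup\{t_1,\dots,t_\rho\}$. It generates the Cox ring of every minimal model
of $\CC^n/G$.
\end{algorithm}

Setting $T=1$ maps $\RR$ onto the Cox ring $A^{[G,G]}$ of $X_0$. So the polynomials $f$ in $F$ generate
$A^{[G,G]}$, and they define an embedding of $X_0$ into a toric variety. For this embedding, the Cox
ring of a minimal model needs just one further variable for each exceptional divisor. This is the
property required by the toric ambient modifications of~\cite{DK}.

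We now show that the bound $|G|$ in Corollary~\ref{cor:geometric} cannot be lowered, and that it can
be lowered by at most one for smooth models.

\begin{example}
Let $G\subseteq\SL(4)$ be generated by $\operatorname{diag}(\zeta,\zeta,\zeta^{-1},\zeta^{-1})$, and let
$D$ be a faithful character. There are no junior elements. The quotient of $S(D)$ by the elements of
positive degree in $A$ is $\CC[T^N]$. The subalgebra generated in degrees $k<N$ maps to $\CC$, so
$S(D)$ is not integral over it.\qed
\end{example}

\begin{example}
Let $G\subseteq\SL(2)$ be generated by $g$ with $gx=\zeta x$ and $gy=\zeta^{-1}y$, where $N\ge2$. On
the minimal resolution, take $D=-E_g$. Then $S(D)$ has as a basis the monomials $x^ay^bT^k$ with
\[
a\equiv b \bmod N,\qquad a+(N-1)\,b\ \ge\ Nk .
\]
Those with $a>0$ or with strict inequality span an ideal, and the quotient is $\CC[y^NT^{N-1}]$. As
before, $S(D)$ is not integral over the subalgebra generated in degrees $k<N-1$.\qed
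\end{example}

\begin{remark}\label{rem:open}
Any bound for the Cox ring has to grow at least linearly in $|G|$. Indeed, for the binary dihedral
group of order $4m$, the quotient $A^{[G,G]}=\CC[xy,x^m,y^m]$ of $\RR$ needs generators of degree $m$.
The bound of Theorem~\ref{thm:cox} is polynomial in $|G|$ only when $\rho$ is bounded, and it is too
large to make Algorithm~\ref{algo:cox} practical. The exponent $\rho$ comes solely from the pigeonhole
argument in the proof. We do not know whether it can be removed.
\end{remark}

\end{document}
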